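\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\per{\operatorname{per}}
\def\SL{\operatorname{SL}}
\def\supp{\operatorname{supp}}
\def\diag{\operatorname{diag}}
\def\tr{\operatorname{tr}}
\def\id{\operatorname{id}}
\def\loc{{\operatorname{loc}}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\EE{{\mathbb E}}
\def\RR{{\mathbb R}}
\def\pR{\mathbb P\mathbb R}
\def\hM{{\hat M}}
\def\hf{\hat f}
\def\hm{{\hat m}}
\def\hx{{\hat x}}
\def\hy{{\hat y}}
\def\hxi{{\hat\xi}}
\def\hmu{{\hat\mu}}

\title[$C^0$ continuity of Lyapunov exponents]
{A short proof of the Viana--Yang theorems\\ on $C^0$ continuity of Lyapunov exponents}
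\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Viana and Yang on positivity and $C^0$ continuity of the
Lyapunov exponent of $\SL(2)$-cocycles over expanding maps. It does not appeal to the Invariance
Principle, to entropy or to Pesin theory, and it reduces their differentiability assumptions to
H\"older continuity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}\label{s.introduction}

By the Bochi--Ma\~n\'e theorem~\cite{Boc02}, a continuous $\SL(2)$-cocycle over an aperiodic
invertible system can be a $C^0$ continuity point for the Lyapunov exponent only if it is uniformly
hyperbolic or its exponent is zero. Viana, Yang~\cite{VY} discovered that invertibility is
essential here: over an expanding map, every sufficiently regular cocycle that satisfies an
irreducibility condition is a continuity point. They proved this for bunched H\"older cocycles
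(Theorem~\ref{t.main1}) and for $C^{1+\epsilon}$ cocycles with no bunching (Theorem~\ref{t.main2}),
together with criteria for the exponent to be positive.

Their proof of the first theorem combines the Invariance Principle (Ledrappier~\cite{Led86},
Bonatti, G\'omez-Mont, Viana~\cite{BGV03}, Avila, Viana~\cite{AV10}) with a study of limits of
$s$-states of nearby cocycles. For the second one they realize the natural extension as a smooth
system, apply Pesin theory to it, and derive a new invariance principle from partial entropy and a
theorem of Ledrappier, Young~\cite{LY85}. They conclude by analyzing measurable holonomies near a
periodic point and by invoking a theorem of Kalinin~\cite{Kal11}.

Here we obtain both theorems, without those tools, from three elementary observations.
The first is that the exponent is bounded below by an explicit sequence of continuous functions of
the cocycle, and that these bounds are asymptotically sharp unless the unstable Oseledets direction
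is independent of the past. So we never consider invariant measures of perturbed cocycles.
The second is that $\SL(2)$ preserves the logarithmic energy of measures of total mass zero on the
projective line. This reduces the one instance of the Invariance Principle that is needed to the
orthogonality of martingale differences. The third is that, along a typical unstable set, the
normalized cocycle is a summable perturbation of a constant diagonal matrix. This makes up for the
lack of bunching, and it also produces hyperbolic periodic points.

Each step has antecedents. Our lower bounds are integrated versions of the averages over preimages
of Andersson, Carrasco, Saghin~\cite{ACS}; compare Furstenberg, Kifer~\cite{FK83} for independent
matrices. The resulting criterion, Proposition~\ref{p.criterion}, is implicit in \cite{VY} and
\cite{ACS}, where it comes from limits of $s$-states. The zero exponent case of
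Proposition~\ref{p.field} could be deduced from \cite{Led86}. We have not seen our proof of it
elsewhere: the proofs in the recent surveys of Ledrappier~\cite{Led26} and Marin,
Poletti~\cite{MP} go through entropy. The invariance of the energy is classical, and it is one way
to see that $\SL(2)$ acts properly by affine isometries on a Hilbert space. Martingales were applied
to actions of that kind by Naor, Peres~\cite{NP08}, and other energies were applied to Lyapunov
exponents by Avila, Eskin, Viana~\cite{AEV}. Lemma~\ref{l.hopf} is the Hopf argument of
\cite{BGV03,AV10}. Lemma~\ref{l.product} is a two-dimensional form of the perturbation theorem of
Ruelle~\cite{Rue79}, and for zero exponent it gives the nonuniform holonomies of Viana~\cite{Via08}.
All of these steps are proved in full below.

For related continuity results, which require holonomies or H\"older bounds for the perturbed
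cocycles as well, see Backes, Brown, Butler~\cite{BBB}, Butler~\cite{But} and Freijo,
Marin~\cite{FM}.

\section{Statement of results}\label{s.statement}

The setting is that of \cite{VY}. Thus $M$ is a compact metric space and $f:M\to M$ is continuous,
topologically mixing and expanding: for some $\rho>0$ and $\sigma>1$, and all $x\in M$,
\begin{equation}\label{eq.expanding}
\begin{gathered}
d(f(x),f(y))\ge\sigma d(x,y) \text{ whenever } d(x,y)<\rho, \\
f(B(x,\rho))\supset\overline{B(f(x),\rho)}.
\end{gathered}
\end{equation}
We fix a H\"older potential and call $\mu$ its equilibrium state.

The space of backward orbits $\hx=(x_{-n})_{n\ge0}$ of $f$ is denoted by $\hM$, and
$\hf:\hM\to\hM$ is the homeomorphism that applies $f$ to every coordinate. We write
$\hy\in W^u_\loc(\hx)$ if $d(x_{-n},y_{-n})<\rho$ for all $n\ge0$. Let $\hmu$ be the
$\hf$-invariant probability measure for which $x_0$ has distribution $\mu$. It is classical that
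$\hmu$ is ergodic and has full support and local product structure; see
\cite[Chapters~11 and~12]{FET} and \cite[Section~2.2]{BoV04}. The last property is spelled out in
\eqref{eq.lps}.

A \emph{cocycle} is a continuous map $A:M\to\SL(2)$. Its products are denoted by
$$
A^n(x)=A(f^{n-1}(x))\cdots A(x)
\quad\text{and}\quad
A_n(\hx)=A^n(x_{-n})=A(x_{-1})\cdots A(x_{-n}).
$$
By the subadditive ergodic theorem, the \emph{Lyapunov exponent}
\begin{equation}\label{eq.exponent}
\lambda(A)=\lim_n\frac1n\int\log\|A^n\|\,d\mu=\inf_n\frac1n\int\log\|A^n\|\,d\mu\ge 0
\end{equation}
is also the limit of $\frac1n\log\|A_n(\hx)\|$ for almost every $\hx$. When $\lambda(A)>0$, the
Oseledets theorem (see \cite{LLE}) provides a measurable invariant splitting
$\RR^2=E^u_\hx\oplus E^s_\hx$, over an invariant set of full measure, such that
\begin{equation}\label{eq.oseledets}
\lim_n\frac1n\log\|A_n(\hx)^{-1}v\|=
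\begin{cases}
-\lambda(A) & \text{if } v\in E^u_\hx\setminus\{0\},\\
\phantom{-}\lambda(A) & \text{if } v\in E^s_\hx\setminus\{0\}.
\end{cases}
\end{equation}
Points where these conclusions hold are called \emph{regular}. We call $A$ a
\emph{continuity point} if $\lambda(B)\to\lambda(A)$ whenever the cocycle $B$ tends uniformly
to $A$.

The cocycle $A$ is \emph{$u$-bunched} if, for some $\theta\in(0,1]$, it is $\theta$-H\"older and
satisfies $\|A(x)\|\,\|A(x)^{-1}\|<\sigma^\theta$ at all points. Then one has the
\emph{$u$-holonomies}
\begin{equation}\label{eq.holonomy}
h^u_{\hx,\hy}=\lim_n A_n(\hy)A_n(\hx)^{-1},\qquad \hy\in W^u_\loc(\hx).
\end{equation}
The limit is uniform, as consecutive terms differ by $O((\sigma^{-\theta}\max\|A\|^2)^n)$.
Consider a probability measure $\hm$ on $\hM\times\pR^2$ that projects to $\hmu$ and is invariant
under $(\hx,v)\mapsto(\hf(\hx),A(x_0)v)$. It is an \emph{$su$-state} if its conditional measures
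$\hm_\hx$ can be chosen to depend on $x_0$ alone, and can also be chosen so that
$(h^u_{\hx,\hy})_*\hm_\hx=\hm_\hy$ whenever $\hy\in W^u_\loc(\hx)$.

\begin{main}\label{t.main1}
Let $A$ be a $u$-bunched cocycle without $su$-states. Then $A$ is a continuity point and
$\lambda(A)>0$. Consequently, $\lambda$ has a positive lower bound on some $C^0$-neighborhood
of $A$.
\end{main}

An \emph{invariant section} is a continuous map $\hxi$ from $\hM$ to $\pR^2$, or to the space of
two-point subsets of $\pR^2$, that satisfies $A(x_0)\hxi(\hx)=\hxi(\hf(\hx))$ everywhere.

\begin{main}\label{t.main2}
Let $A$ be a H\"older cocycle without invariant sections. Then $A$ is a continuity point, and
$\lambda(A)>0$ precisely when $A^{\per(p)}(p)$ is hyperbolic for some periodic point $p$ of $f$.
When this happens, $\lambda$ has a positive lower bound on some $C^0$-neighborhood of $A$.
\end{main}

In \cite{VY}, Theorem~\ref{t.main2} is stated in the special case when $M$ is a manifold and both
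$f$ and $A$ are $C^{1+\epsilon}$.

In Sections~\ref{s.below} and~\ref{s.energy} the cocycle is merely continuous. We show there that
if $A$ is not a continuity point, or if $\lambda(A)=0$, then $A$ preserves a particular measurable
family of measures on $\pR^2$, parametrized by $M$. In Section~\ref{s.main1} we check that under
bunching this family is an $su$-state, which gives Theorem~\ref{t.main1}.
Section~\ref{s.nobunching} contains the estimate that replaces bunching, and
Theorem~\ref{t.main2} follows in Section~\ref{s.main2}.

We parametrize $\pR^2$ by the angle $t\in[0,\pi)$, and we also represent its points by unit
vectors. We write $u\wedge v=\det(u,v)$, so that $Lu\wedge Lv=u\wedge v$ for $L\in\SL(2)$.
Recall also that $\|L^{-1}\|=\|L\|$. Finally, $\cB_k$ is the $\sigma$-algebra on $\hM$ generated by
the coordinate $x_{-k}$. The sequence $(\cB_k)_{k\ge0}$ is increasing and generates the Borel
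$\sigma$-algebra.

\section{Lower bounds for the exponent}\label{s.below}

The goal of this section is the following criterion:

\begin{proposition}\label{p.criterion}
If $A$ is not a continuity point then $\lambda(A)>0$ and there is a measurable map $\xi:M\to\pR^2$
such that $E^u_\hx=\xi(x_0)$ for almost every $\hx$.
\end{proposition}

Given any cocycle $B$, define
$$
a_n(B)=\inf_v\int\log\|B^n(x)^{-1}v(f^n(x))\|\,d\mu(x)
=\inf_v\int\log\|B_n(\hx)^{-1}v(x_0)\|\,d\hmu(\hx),
$$
where $v$ runs over the measurable maps from $M$ to the unit circle of $\RR^2$. The integrand
depends continuously on $B$, uniformly in $x$ and $v$. So $a_n$ is continuous in the $C^0$ topology.

\begin{lemma}\label{l.below}
$a_n(B)\le n\lambda(B)$ for every cocycle $B$ and every $n\ge1$.
\end{lemma}

\begin{proof}
Given $v$, let $w(x)$ be the unit vector in the direction of $B^n(x)^{-1}v(f^n(x))$. Then, with
$y=f^k(x)$,
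$$
\|B^{k+n}(x)^{-1}v(f^{k+n}(x))\|=\|B^k(x)^{-1}w(f^k(x))\|\;\|B^n(y)^{-1}v(f^n(y))\|.
$$
Taking logarithms and integrating, we get $a_{k+n}\ge a_k+a_n$. Therefore
$ka_n(B)\le a_{kn}(B)\le\int\log\|B^{kn}\|\,d\mu$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.criterion}]
By \eqref{eq.exponent}, the function $\lambda$ is non-negative and upper semicontinuous.
So the hypothesis means that $\liminf_{B\to A}\lambda(B)<\lambda(A)$. It follows that
$\lambda(A)>0$ and, by Lemma~\ref{l.below} and the continuity of $a_n$, that
\begin{equation}\label{eq.gap}
\sup_n\frac1n a_n(A)<\lambda(A).
\end{equation}

Let $\nu_x$ be the conditional distribution of $E^u_\hx$ given $x_0=x$. We claim that $\nu_x$ has
atoms for a positive measure set of points $x$. Suppose not. Let $u(\hx)$ be a unit vector in
$E^u_\hx$, and let $v_n$ attain the infimum $a_n(A)$ up to an error of $1$. By dominated convergence,
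$$
\hmu\big\{\hx:|v_n(x_0)\wedge u(\hx)|<1/n\big\}
\le\int\sup_{v\in\pR^2}\nu_x\big\{u:|v\wedge u|<1/n\big\}\,d\mu(x)\to0 .
$$
On the other hand, since $A_n(\hx)$ preserves area,
$$
\frac{|v_n(x_0)\wedge u(\hx)|}{\|A_n(\hx)^{-1}u(\hx)\|}
\le\|A_n(\hx)^{-1}v_n(x_0)\|\le\|A_n(\hx)\|.
$$
In view of \eqref{eq.oseledets}, the uniformly bounded functions
$\frac1n\log\|A_n(\hx)^{-1}v_n(x_0)\|$ converge in measure to $\lambda(A)$. This contradicts
\eqref{eq.gap}, and so the claim is proved.

Let $\xi(x)$ be the first point of $[0,\pi)$ whose $\nu_x$-mass is maximal. By the claim,
$Z=\{\hx:E^u_\hx=\xi(x_0)\}$ has positive measure. Approximating $Z$, we find $k\ge 0$ and
$Y\in\cB_k$ with $\hmu(Y\cap Z)>\hmu(Y)/2$. Let $\hx$ and $\hy$ be regular points with $x_0=y_0$
whose forward orbits visit $Y$ and $Y\cap Z$ with the frequencies given by the ergodic theorem.
From time $k$ on, the two orbits visit $Y$ at the same times, and each of them is in $Z$ at more
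than half of those times. So at some time $n$ they are both in $Z$, and then
$$
A^n(x_0)E^u_\hx=\xi(f^n(x_0))=A^n(x_0)E^u_\hy .
$$
Thus $E^u_\hx=E^u_\hy$. This shows that almost every $\nu_x$ is a Dirac mass, necessarily
at $\xi(x)$.
\end{proof}

\section{Limit fields and logarithmic energy}\label{s.energy}

Let $\omega$ be the uniform probability measure on $\pR^2$, and let
$\omega_n(\hx)=A_n(\hx)_*\omega$. Then $\omega_n$ is $\cB_n$-measurable and
\begin{equation}\label{eq.shift}
\omega_{n+1}(\hf(\hx))=A(x_0)_*\omega_n(\hx).
\end{equation}
A \emph{limit field} of $A$ is a measurable family $\{m_x:x\in M\}$ of probability measures on
$\pR^2$ such that, almost everywhere, $A(x)_*m_x=m_{f(x)}$ and
\begin{equation}\label{eq.field}
m_{x_0}=\lim_i\sum_n t_{i,n}\,\omega_n(\hx)\quad\text{in the weak$^*$ topology.}
\end{equation}
Here the sums are finite convex combinations, whose coefficients do not depend on $\hx$ and satisfy
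$\lim_i t_{i,n}=0$ for each $n$.

\begin{proposition}\label{p.field}
If $A$ is not a continuity point, or if $\lambda(A)=0$, then $A$ has a limit field.
\end{proposition}

The Fourier coefficients and the \emph{energy} of a signed measure $\eta$ on $\pR^2$ are
$$
c_j(\eta)=\int e^{2\sqrt{-1}\,jt}\,d\eta(t)
\quad\text{and}\quad
\cE(\eta)=\sum_{j\ge1}\frac{|c_j(\eta)|^2}{j}.
$$

\begin{lemma}\label{l.energy}
If $\eta$ has bounded density and $L\in\SL(2)$ then
$$
\cE(L_*\eta)=\cE(\eta)+2\,\eta(\pR^2)\int\log\|Lv\|\,d\eta(v).
$$
In particular, $\cE(L_*\omega)\le2\log\|L\|$, and $\cE(L_*\eta)=\cE(\eta)$ if $\eta(\pR^2)=0$.
\end{lemma}

\begin{proof}
The expansion $-\log|2\sin t|=\sum_{j\ge1}\cos(2jt)/j$, which converges in $L^2$, gives
$$
\cE(\eta)=-\iint\log\big(2|u\wedge v|\big)\,d\eta(u)\,d\eta(v).
$$
Now note that the projective action of $L$ divides $|u\wedge v|$ by $\|Lu\|\,\|Lv\|$.
\end{proof}

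\begin{proof}[Proof of Proposition~\ref{p.field}]
Suppose first that $A$ is not a continuity point, and let $\xi$ be as in
Proposition~\ref{p.criterion}. Let $\hx$ be regular and $u$ be a unit vector in $E^u_\hx$.
The Jacobian of the projective action of $L\in\SL(2)$ is $\|Lv\|^{-2}$, so this function has
integral $1$ with respect to $\omega$. Hence
$$
\int|u\wedge v|^2\,d\omega_n(\hx)(v)
=\int\frac{|A_n(\hx)^{-1}u\wedge v|^2}{\|A_n(\hx)v\|^2}\,d\omega(v)
\le\|A_n(\hx)^{-1}u\|^2\to0 .
$$
Thus $\omega_n(\hx)$ converges to the Dirac mass at $E^u_\hx$, and $m_x=\delta_{\xi(x)}$ is a limit
field.

Now suppose that $\lambda(A)=0$. For $n,k\ge1$, consider the martingale differences
$$
D_{n,k}=\EE(\omega_n\mid\cB_k)-\EE(\omega_n\mid\cB_{k-1}).
$$
Their values are signed measures with bounded density and total mass zero, and they vanish for
$k>n$. Since $\hf^{-1}\cB_{k+1}=\cB_k$ and $A(x_0)$ is $\cB_0$-measurable, \eqref{eq.shift} yields
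$$
D_{n+1,k+1}(\hf(\hx))=A(x_0)_*D_{n,k}(\hx).
$$
So, by Lemma~\ref{l.energy}, the integral $\int\cE(D_{n,k})\,d\hmu$ depends only on $n-k$.
This gives the first inequality in
$$
\sum_{n=1}^N\int\cE(D_{n,k})\,d\hmu
\le\sum_{l=1}^N\int\cE(D_{N,l})\,d\hmu
\le\int\cE(\omega_N)\,d\hmu
\le2\int\log\|A^N\|\,d\mu .
$$
The second one is the orthogonality of martingale differences, applied to each $c_j(\omega_N)$, and
the third one is Lemma~\ref{l.energy} again. The right-hand side is $o(N)$, because $\lambda(A)=0$.
By convexity, it follows that the averages $\eta_N=\frac1N\sum_{n=1}^N\omega_n$ satisfy
\begin{equation}\label{eq.differences}
\EE(c_j(\eta_N)\mid\cB_k)-\EE(c_j(\eta_N)\mid\cB_{k-1})\to0
\ \text{ in $L^2(\hmu)$, for all $j,k\ge1$.}
\end{equation}

It remains to take a limit. The maps $\hx\mapsto(c_j(\eta_N(\hx))/j)_{j\ge1}$ form a bounded
sequence in the Hilbert space $L^2(\hmu;\ell^2)$. By weak compactness and Mazur's lemma, there are
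finite convex combinations $\tau_i$ of $\{\eta_N:N\ge i\}$ for which the corresponding maps converge
in norm and, after passing to a subsequence, almost everywhere. Then $\tau_i(\hx)$ has a weak$^*$
limit $\tau(\hx)$ for almost every $\hx$. By \eqref{eq.differences}, the martingale
$\EE(c_j(\tau)\mid\cB_k)$ does not depend on $k$, and so its limit $c_j(\tau)$ is
$\cB_0$-measurable. Therefore $\tau(\hx)$ has the form $m_{x_0}$, and \eqref{eq.field} holds with
$t_{i,n}\le1/i$. Finally, by \eqref{eq.shift}, the measure
$A(x_0)_*\eta_N(\hx)-\eta_N(\hf(\hx))$ has total variation at most $2/N$. Hence
$A(x)_*m_x=m_{f(x)}$ almost everywhere.
\end{proof}

\section{Proof of Theorem~\ref{t.main1}}\label{s.main1}

Put $r=\rho/2$. By \eqref{eq.expanding}, for each $\hx\in\hM$ and $y\in B(x_0,r)$ there is exactly
one point $\hy\in W^u_\loc(\hx)$ with $y_0=y$. We denote it by $[\hx,y]$. It depends continuously
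on $(\hx,y)$, and
\begin{equation}\label{eq.branch}
y\mapsto y_{-n}\text{ is $\sigma^{-n}$-Lipschitz on $B(x_0,r)$ and sends $x_0$ to $x_{-n}$.}
\end{equation}
We use the local product structure of $\hmu$ in the following form. If $\hmu(G)=1$ then, for almost
every $\hx$,
\begin{equation}\label{eq.lps}
[\hx,y]\in G\ \text{ for $\mu$-almost every } y\in B(x_0,r).
\end{equation}
Let us recall the reason. The equilibrium state has a positive H\"older Jacobian $J$, and the
conditional measure $\hmu_x$ of $\hmu$ given $x_0=x$ assigns the weight
$1/(J(x_{-1})\cdots J(x_{-n}))$ to each value of $x_{-n}$. By \eqref{eq.branch}, these weights change
by a bounded factor when $\hx$ is replaced with $[\hx,y]$. So $[\,\cdot\,,y]_*\hmu_x\ll\hmu_y$, and
\eqref{eq.lps} follows from Fubini's theorem.

\begin{remark}\label{r.glue}
Let $\varphi$ be a map from $M$ to a metric space. Suppose that, for almost every $\hx$, it agrees
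almost everywhere on $B(x_0,r)$ with a continuous map. As $\mu$ has full support, these balls cover
$M$ and the continuous maps coincide on overlaps. So they define a continuous version of $\varphi$
on all of $M$.
\end{remark}

\begin{lemma}\label{l.hopf}
Suppose that, for almost every $\hx$, the matrices $A_n([\hx,y])A_n(\hx)^{-1}$ converge uniformly on
$B(x_0,r)$ to some $h_\hx(y)$. Then every limit field has a continuous version. This version
satisfies $A(x)_*m_x=m_{f(x)}$ for all $x$, and
\begin{equation}\label{eq.hopf}
m_y=h_\hx(y)_*m_{x_0}\ \text{ for almost every $\hx$ and every $y\in B(x_0,r)$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\hy=[\hx,y]$. The matrix $A_n(\hy)A_n(\hx)^{-1}$ sends $\omega_n(\hx)$ to $\omega_n(\hy)$, so
$\omega_n(\hy)-h_\hx(y)_*\omega_n(\hx)\to0$ in the weak$^*$ topology. If both $\hx$ and $\hy$
satisfy \eqref{eq.field}, we deduce that $m_y=h_\hx(y)_*m_{x_0}$. By \eqref{eq.lps}, that is the case
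for almost every $\hx$ and almost every $y\in B(x_0,r)$. Since $h_\hx$ is continuous,
Remark~\ref{r.glue} gives a continuous version satisfying \eqref{eq.hopf}. The relation
$A(x)_*m_x=m_{f(x)}$ holds on a dense set, hence everywhere.
\end{proof}

Let $A$ be $u$-bunched, and suppose that $\lambda(A)=0$ or that $A$ is not a continuity point.
By Proposition~\ref{p.field} there is a limit field $m$. By \eqref{eq.holonomy},
Lemma~\ref{l.hopf} applies to it, with $h_\hx(y)=h^u_{\hx,[\hx,y]}$. Both sides of \eqref{eq.hopf}
are now continuous in $(\hx,y)$, so the equality holds for every $\hx$. In other words,
$$
(h^u_{\hx,\hy})_*m_{x_0}=m_{y_0}
$$
whenever $\hy\in W^u_\loc(\hx)$ and $d(x_0,y_0)<r$. To remove the last restriction, use the
invariance of $m$ and the identity
$h^u_{\hx,\hy}=A_n(\hy)\,h^u_{\hf^{-n}(\hx),\hf^{-n}(\hy)}\,A_n(\hx)^{-1}$ with $n$ large.
Thus $\hm_\hx=m_{x_0}$ defines an $su$-state. This proves Theorem~\ref{t.main1}.

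\section{Products along unstable sets without $u$-bunching}\label{s.nobunching}

From now on $A$ is any H\"older cocycle, with H\"older exponent $\theta$, and $\lambda=\lambda(A)$.
Fix a regular point $\hx$. If $\lambda=0$, let $C_0=\id$. If $\lambda>0$, let $C_0\in\SL(2)$ send
the standard basis vectors $e_1$ and $e_2$ into $E^u_\hx$ and $E^s_\hx$, respectively. Define
$$
C_n=A_n(\hx)^{-1}\,C_0\,\diag(e^{\lambda n},e^{-\lambda n})\in\SL(2)
$$
and, for $y\in B(x_0,r)$,
$$
P_n(y)=e^{-\lambda n}A_n([\hx,y])\,C_n .
$$
In either case, regularity gives $\|C_n^{-1}\|=\|C_n\|=e^{o(n)}$.

\begin{lemma}\label{l.product}
The sequence $P_n$ converges uniformly on $B(x_0,r)$, and the continuous map
$w(y)=\lim_nP_n(y)e_1$ vanishes nowhere. If $\lambda>0$ then $\sup_y\|P_n(y)e_2\|$ tends to zero
exponentially fast.
\end{lemma}

\begin{proof}
Write $\hy=[\hx,y]$. Since $C_{n-1}^{-1}A(x_{-n})C_n=\diag(e^\lambda,e^{-\lambda})$, we have
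$P_n=P_{n-1}(T+R_n)$, where
$$
T=\diag(1,e^{-2\lambda})
\quad\text{and}\quad
R_n(y)=e^{-\lambda}C_{n-1}^{-1}\big(A(y_{-n})-A(x_{-n})\big)C_n .
$$
Fix $\kappa\in(\sigma^{-\theta},1)$. By \eqref{eq.branch}, $\|R_n\|=O(\kappa^n)$ uniformly in $y$.
As $\|T\|=1$, the matrices $P_n$ are uniformly bounded, and so
$$
P_ne_1=P_{n-1}e_1+O(\kappa^n)
\quad\text{and}\quad
P_ne_2=e^{-2\lambda}P_{n-1}e_2+O(\kappa^n).
$$
This proves the assertions about convergence. Moreover, if $k$ is large enough then
$$
\|P_k^{-1}P_n-T^{n-k}\|\le\prod_{j>k}(1+\|R_j\|)-1\le\frac12\quad\text{for all } n>k .
$$
Since $Te_1=e_1$, we get $\|P_k(y)^{-1}w(y)-e_1\|\le1/2$. Hence $w(y)\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{t.main2}}\label{s.main2}

Assume that $A$ has no invariant section. There are three statements to prove, and the last
assertion of the theorem is an immediate consequence of them.

\subsection{Continuity}

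Suppose that $A$ is not a continuity point. By Proposition~\ref{p.criterion}, $\lambda>0$ and
$E^u_\hy=\xi(y_0)$ for almost every $\hy$. Let $\hx$ and $\hy=[\hx,y]$ be regular, and let
$u\in E^u_\hy$. Then, by \eqref{eq.oseledets},
$$
w(y)\wedge u=\lim_n\big(P_n(y)e_1\wedge u\big)
=\lim_n e^{-\lambda n}\big(C_ne_1\wedge A_n(\hy)^{-1}u\big)=0 .
$$
So $w(y)$ spans $E^u_\hy$. By \eqref{eq.lps}, for almost every $\hx$ the map $\xi$ agrees almost
everywhere on $B(x_0,r)$ with the continuous map $y\mapsto\RR w(y)$. By Remark~\ref{r.glue} we may
take $\xi$ to be continuous, and then $A(x)\xi(x)=\xi(f(x))$ for all $x$. Thus
$\hx\mapsto\xi(x_0)$ is an invariant section, a contradiction.

\subsection{From a hyperbolic periodic point to a positive exponent}

Suppose that $A^{\per(p)}(p)$ is hyperbolic and yet $\lambda=0$. Then
$P_n(y)=A_n([\hx,y])A_n(\hx)^{-1}$, so Lemma~\ref{l.product} provides the hypothesis of
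Lemma~\ref{l.hopf}. Together with Proposition~\ref{p.field}, this gives a continuous invariant
family $m$ satisfying \eqref{eq.hopf}. Hence $M$ is covered by balls on each of which
$$
\supp m_y=h_\hx(y)\big(\supp m_{x_0}\big),\quad\text{with $h_\hx:B(x_0,r)\to\SL(2)$ continuous.}
$$
The cardinality of $\supp m_y$ is therefore locally constant. It is also $f$-invariant and so, by
transitivity, it is constant. It equals $1$ or $2$, because $m_p$ is invariant under a hyperbolic
matrix and thus is carried by its two eigendirections. Then $\hx\mapsto\supp m_{x_0}$ is an
invariant section, again a contradiction.

\subsection{From a positive exponent to a hyperbolic periodic point}

Suppose that $\lambda>0$. By Poincar\'e recurrence, there are a regular point $\hx$ and a sequence of
times $n\to\infty$ along which
$$
x_{-n}\to x_0\quad\text{and}\quad E^s_{\hf^{-n}(\hx)}\to E^s_\hx .
$$
We consider only large $n$ in this sequence. By \eqref{eq.branch}, the map $y\mapsto y_{-n}$
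contracts the closed ball of radius $r/2$ around $x_0$ into itself. Its fixed point $p_n$ satisfies
$f^n(p_n)=p_n$ and $p_n\to x_0$. Moreover, $A^n(p_n)=A_n([\hx,p_n])=e^{\lambda n}P_n(p_n)C_n^{-1}$,
and so
$$
e^{-\lambda n}\tr A^n(p_n)=\big(P_n(p_n)e_1\wedge C_ne_2\big)+\big(C_ne_1\wedge P_n(p_n)e_2\big).
$$
The second term is exponentially small, by Lemma~\ref{l.product}. In the first one, $P_n(p_n)e_1$
converges to $w(x_0)=C_0e_1$, which spans $E^u_\hx$. The vector $C_ne_2$ has norm $e^{o(n)}$ and
spans $E^s_{\hf^{-n}(\hx)}$, which converges to $E^s_\hx\neq E^u_\hx$. So the first term has absolute
value $e^{o(n)}$, and $|\tr A^n(p_n)|\to\infty$. Hence $A^n(p_n)$ is hyperbolic for large $n$.
It is a power of $A^{\per(p_n)}(p_n)$, which must then be hyperbolic too.
This proves Theorem~\ref{t.main2}.

\end{document}
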